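\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\let\Im\relax \DeclareMathOperator{\Im}{Im}
\let\Re\relax \DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
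\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{On a criterion of Riesz basis property\\
for $n\times n$ Dirac type operators with non-separated weights.\\
Application to the Timoshenko beam model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the operator generated on $[0,\ell]$ by the $n\times n$ system
\[
 -iB(x)^{-1}\bigl(y'+Q(x)y\bigr)=\la y,\qquad Q\in L^1([0,\ell];\bC^{n\times n}),
\]
and the boundary conditions $Cy(0)+Dy(\ell)=0$. Lunyov and Malamud proved that for regular conditions its root vectors form a Riesz basis with parentheses, and a Riesz basis in the strictly regular case. They assumed that $B$ is diagonal and bounded, with entries uniformly separated from zero and from each other.

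We remove these assumptions. The entries of a diagonal weight need only be summable and of fixed sign, so they may cross or coincide on arbitrary sets. More generally, we allow $B=J^{-1}H$, where $J=J^*$ is constant and $H>0$ is summable, provided that $\sign B$ has bounded variation.

We also prove the converse: for non-regular conditions the root vectors do not form even a conditional basis with parentheses, whatever the sizes of the blocks. Thus regularity, the basis property with parentheses, the Riesz basis property with parentheses and the generation of a $C_0$-group are equivalent. As an application we obtain a basis criterion for the damped Timoshenko beam with no relation between the wave speeds and with possibly discontinuous impedances.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The subject of this paper is the boundary value problem (BVP) formed by the first order system
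\begin{equation}\label{eq:system}
 \cL(Q)y:=-iB(x)^{-1}\bigl(y'+Q(x)y\bigr)=\la y,\qquad y=\col(y_1,\dots,y_n),\quad x\in[0,\ell],
\end{equation}
and the boundary conditions
\begin{equation}\label{eq:bc}
 U(y):=Cy(0)+Dy(\ell)=0,\qquad C,D\in\bC^{n\times n},\quad \rank(C\ D)=n.
\end{equation}
The potential $Q\in L^1([0,\ell];\bC^{n\times n})$ is arbitrary. The weight has the form
\begin{equation}\label{eq:B}
 B=J^{-1}H,\qquad H\in L^1([0,\ell];\bC^{n\times n}),\qquad H(x)=H(x)^*>0\ \text{ a.e.},
\end{equation}
where $J=J^*$ is a constant invertible matrix. Let $\fH$ be the weighted $L^2$-space with the inner product $(f,g)=\int_0^\ell\ip{Hf,g}\,dx$. The maximal operator $L_{\max}$ is $\cL(Q)$ on the absolutely continuous functions $y$ with $\cL(Q)y\in\fH$. Its restriction to the functions satisfying \eqref{eq:bc} is denoted by $L=L_U(Q)$. The basic example is
\begin{equation}\label{eq:diag}
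 B=\diag(\beta_1,\dots,\beta_n),\qquad \beta_k\in L^1[0,\ell],\qquad \text{either $\beta_k>0$ a.e.\ or $\beta_k<0$ a.e.},
\end{equation}
with $J=\diag(\sign\beta_k)$ and $H=\diag(|\beta_k|)$.

Regular boundary conditions for such systems go back to Birkhoff and Langer \cite{BL}. For constant $B$, completeness of the root vectors was proved by Malamud and Oridoroga \cite{MO}. For regular $2\times2$ Dirac operators, the Riesz basis property (with parentheses, unless the conditions are strictly regular) is due to Djakov and Mityagin \cite{DM} when $Q\in L^2$. The case $Q\in L^1$ is due to Savchuk and Shkalikov \cite{SS} and to Lunyov and Malamud \cite{LM16}. Recently Mityagin and Siegl \cite{MS} treated the $2\times 2$ Dirichlet problem with certain distributional potentials, which we do not consider.

Our starting point is the paper \cite{LM21} of Lunyov and Malamud. It deals with arbitrary $n$ and the weights \eqref{eq:diag} such that, for some $\delta>0$ and all $k$,
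\begin{equation}\label{eq:separ}
 \beta_k,\ 1/\beta_k\in L^\infty[0,\ell],\qquad\text{and either}\quad \beta_k\equiv\beta_{k+1}\quad\text{or}\quad \beta_k+\delta<\beta_{k+1}\ \text{ on }[0,\ell].
\end{equation}
There the Riesz basis property is derived from the existence of triangular transformation operators. Shkalikov \cite{Sh21a,Sh21b} announced basis results at the same time, under assumptions that \cite{LM21} describes as similar. Later Lunyov and Malamud \cite{LM22} (see also \cite{LM25}) studied the characteristic determinant and the eigenvalue asymptotics for summable diagonal weights without \eqref{eq:separ}, assuming that $Q_{jk}$ vanishes where $\beta_j=\beta_k$.

Non-diagonal weights \eqref{eq:B} arise in port-Hamiltonian systems. Jacob, Morris and Zwart \cite{JMZ} characterized semigroup generation for these systems. Jacob, Kaiser and Zwart \cite{JKZ} related the Riesz basis property of a semigroup generator to group generation and to regularity. Both papers require a $C^1$ diagonalization of $B$, and the basis property in \cite{JKZ} includes boundedness of the nilpotent part of the operator. For scalar differential operators, Minkin \cite{Min} showed that the Riesz basis property, with bounded multiplicities, implies regularity.

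\medskip

We now state the results. The matrix $B(x)$ is diagonalizable and its eigenvalues are real and non-zero (Lemma~\ref{lem:sign}). Let $P_\pm(x)$ be its spectral projections for the positive and the negative eigenvalues. Apart from \eqref{eq:B}, our only assumption is that
\begin{equation}\label{eq:BV}
 S:=\sign B=P_+-P_-\quad\text{coincides a.e.\ with a function of bounded variation.}
\end{equation}
We take $S$ to be right-continuous on $[0,\ell)$ and left-continuous at $\ell$, and set $P_\pm=(I\pm S)/2$ everywhere. Condition \eqref{eq:BV} holds in each of the following cases.
\begin{itemize}
\item $B$ is any weight of the form \eqref{eq:diag}. Here $S$ is constant.
\item $B=B_-\oplus B_+$ with arbitrary summable Hermitian blocks $B_-<0<B_+$. Again $S$ is constant, although the eigenvectors of $B(x)$ may be merely measurable.
\item $H$ is uniformly positive and has bounded variation. Indeed, $\sign(J^{-1}H)$ is a smooth function of the positive definite matrix $H$.
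\end{itemize}
Put
\begin{equation}\label{eq:Vpm}
 \cV_\pm:=\ran P_\pm(0)\oplus\ran P_\mp(\ell)\subset\bC^n\oplus\bC^n.
\end{equation}
Conditions \eqref{eq:bc} are called \emph{regular} if
\begin{equation}\label{eq:regular}
 \cV_+\cap\ker(C\ D)=\cV_-\cap\ker(C\ D)=\{0\}.
\end{equation}
For constant $S$ this is the usual requirement $\det(CP_\pm+DP_\mp)\ne0$.

\begin{theorem}\label{th:main}
Let $B$ satisfy \eqref{eq:B} and \eqref{eq:BV}, and let $Q\in L^1([0,\ell];\bC^{n\times n})$. The following statements are equivalent:
\begin{itemize}
\item[\textbf{(a)}] the boundary conditions \eqref{eq:bc} are regular;
\item[\textbf{(b)}] the root vectors of $L_U(Q)$ form a basis with parentheses in $\fH$;
\item[\textbf{(c)}] they form a Riesz basis with parentheses in $\fH$, with blocks of bounded dimension;
\item[\textbf{(d)}] $iL_U(Q)$ generates a $C_0$-group in $\fH$.
\end{itemize}
\end{theorem}

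To remove the parentheses we need information on the eigenvalues. Let $\Phi(x,\la)=\Phi_Q(x,\la)$ be the matrix solution of \eqref{eq:system} with $\Phi(0,\la)=I$, and set
\[
 A(\la):=C+D\Phi_Q(\ell,\la),\qquad \Delta_Q(\la):=\det A(\la).
\]
Let $E_\beta(x)$ be the eigenprojections of $B(x)$. We define the \emph{reduced potential} by
\begin{equation}\label{eq:Qcirc}
 Q^\circ(x):=\sum_{\beta\in\sigma(B(x))}E_\beta(x)Q(x)E_\beta(x).
\end{equation}
For a diagonal weight, $Q^\circ_{jk}(x)=Q_{jk}(x)$ if $\beta_j(x)=\beta_k(x)$, and $Q^\circ_{jk}(x)=0$ otherwise. We call the BVP \emph{strictly regular} if \eqref{eq:regular} holds and the zeros of $\Delta_{Q^\circ}$ are asymptotically separated. The latter means that, apart from finitely many, they are simple and their mutual distances have a positive lower bound.

\begin{theorem}\label{th:strict}
Under the assumptions of Theorem~\ref{th:main}, let the boundary conditions be regular.

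\textbf{(i)} The eigenvalues $\la_m$ of $L_U(Q)$ and the zeros $\la_m^\circ$ of $\Delta_{Q^\circ}$, counted with multiplicity, can be numbered so that $\la_m=\la_m^\circ+o(1)$ as $|m|\to\infty$.

\textbf{(ii)} If the BVP is strictly regular, then every normalized system of root vectors of $L_U(Q)$ is a Riesz basis in $\fH$.

\textbf{(iii)} More generally, suppose that $\la_m$ is algebraically simple for $|m|>m_0$. Then a normalized system of root vectors is a Riesz basis if and only if
\[
 \sup_{|m|>m_0}\frac{|A^a(\la_m)|}{|\Delta_Q'(\la_m)|}<\infty,
\]
where $A^a$ is the adjugate matrix of $A$.
\end{theorem}

Suppose that $B$ is diagonal and that each difference $\beta_j-\beta_k$ is either zero a.e.\ or non-zero a.e.; it may change sign arbitrarily often. Then $Q^\circ$ is the block diagonal of $Q$, and
\begin{equation}\label{eq:exp.poly}
 \Delta_{Q^\circ}(\la)=\det\bigl(C+DW(\ell)\diag(e^{i\la b_1},\dots,e^{i\la b_n})\bigr),\qquad b_k=\int_0^\ell\beta_k\,dx,
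\end{equation}
where $W'+Q^\circ W=0$ and $W(0)=I$. Under \eqref{eq:separ} our strict regularity is therefore the same as in \cite{LM21}. So the implication (a)$\Rightarrow$(c) and Theorem~\ref{th:strict}(ii) contain the basis theorems of \cite[Section~9]{LM21}; for the block sizes see Remark~\ref{rem:blocks}. The fixed sign condition that remains in \eqref{eq:diag} cannot be dropped (Remark~\ref{rem:sign}).

As far as we know, the implication (b)$\Rightarrow$(a) is new even for the classical $2\times2$ Dirac operator. It assumes neither unconditional convergence nor any bound on the blocks or multiplicities. In particular, the complete root systems found in \cite{LM15,LM25b,Mak} for non-regular conditions and $B=B^*$ are never bases with parentheses. Theorem~\ref{th:strict}(i) is auxiliary, and we claim no novelty for it in the diagonal situation of \cite{LM22,LM25}. Criteria in the spirit of Theorem~\ref{th:strict}(iii) are known for periodic $2\times2$ problems \cite{DM2}.

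The transformation operators of \cite{LM21} need not exist when the $\beta_k$ cross (Example~\ref{ex:cross}), so a different proof is required. We use the classical method of symmetrizers and weighted energies \cite{Fr,BC}, with the symmetrizer $JS$. A Bessel inequality is obtained directly from the Lagrange identity. Necessity of regularity rests on a continuity argument for an almost idempotent matrix attached to a partial sum of the spectral expansion.

Section~\ref{sec:prelim} contains definitions and the energy identity. Section~\ref{sec:fund} treats the fundamental matrix, and Section~\ref{sec:regular} proves the key a priori estimate. The eigenvalue asymptotics are obtained in Section~\ref{sec:asymp} and the basis property in Section~\ref{sec:riesz}. Section~\ref{sec:necess} proves the converse. The Timoshenko beam is considered in Section~\ref{sec:tim}.

\section{Preliminaries}\label{sec:prelim}

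Conditions \eqref{eq:B} and \eqref{eq:BV} are assumed throughout. We write $|\cdot|$ for the Euclidean norm and the associated matrix norm, $\|\cdot\|$ for the norm of $\fH$, and $\|\cdot\|_\infty$ for the uniform norm. Further, $\Pi_h:=\{\la:|\Im\la|\le h\}$. The letter $c$ denotes positive constants that may change from line to line. Since $H$ is summable, $\|y\|\le c\|y\|_\infty$ and $\|Bf\|_{L^1}\le c\|f\|$.

\subsection{Bases with parentheses}

\begin{definition}\label{def:basis}
The root vectors of $L$ form a \textbf{basis with parentheses} if the spectrum of $L$ consists of isolated eigenvalues of finite algebraic multiplicity and can be split into finite sets whose Riesz projections $\cP_1,\cP_2,\dots$ satisfy
\[
 \sum_{k\le N}\cP_kf\to f\quad\text{as }N\to\infty,\qquad f\in\fH.
\]
The subspaces $\ran\cP_k$ are called blocks. If in addition $\sum_k\|\cP_kf\|^2\asymp\|f\|^2$, the root vectors form a \textbf{Riesz basis with parentheses}.
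\end{definition}

Thus parentheses do not cut root subspaces. A \emph{normalized system of root vectors} is obtained by choosing a basis of unit vectors in each root subspace.

\subsection{The symmetrizer}

Set $G(x):=JS(x)$ and $|u|_x^2:=\ip{G(x)u,u}$.

\begin{lemma}\label{lem:sign}
\textbf{(i)} For a.e.\ $x$ the matrix $B(x)$ is diagonalizable with real non-zero eigenvalues, the matrices $JB=H$ and $GB=HS$ are Hermitian, and
\begin{equation}\label{eq:HS}
 |\ip{HSu,v}|\le\ip{Hu,u}^{1/2}\ip{Hv,v}^{1/2},\qquad u,v\in\bC^n.
\end{equation}

\textbf{(ii)} For all $x$ we have $G(x)=G(x)^*$, $c^{-1}I\le G(x)\le cI$, and
\begin{equation}\label{eq:forms}
 \ip{G(x)u,u}=|P_+(x)u|_x^2+|P_-(x)u|_x^2,\qquad
 \ip{Ju,u}=|P_+(x)u|_x^2-|P_-(x)u|_x^2.
\end{equation}
In particular, $\dim\cV_\pm=n$.
\end{lemma}

\begin{proof}
The matrix $HB=HJ^{-1}H$ is Hermitian. Hence $B$ is self-adjoint and invertible for the inner product $\ip{H\cdot,\cdot}$, and $S$ is a self-adjoint involution for that product. Since $S$ commutes with $B$, this gives (i).

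The operator $B^{-1}S$ is positive for the same product, so $G=HB^{-1}S$ is positive definite. Both $G=JS$ and $G^{-1}=SJ^{-1}$ are bounded by \eqref{eq:BV}. These properties and the identity $S^2=I$ pass to one-sided limits, and therefore hold everywhere. Since $GS=J$ is Hermitian, the projections $P_\pm(x)$ are orthogonal for $\ip{G(x)\cdot,\cdot}$. This gives \eqref{eq:forms}. By the law of inertia, $\rank P_\pm(x)$ does not depend on $x$.
\end{proof}

Let $\eta(x)>0$ be the least eigenvalue of $H(x)$, so that $\int\eta|y|^2dx\le\|y\|^2$. For continuous $y$ this gives $\min_x|y(x)|\le c\|y\|$. Moreover, for every non-negative $q\in L^1[0,\ell]$ and every $\eps>0$ there is $N$ such that
\begin{equation}\label{eq:absorb}
 \int_0^\ell q|y|^2\,dx\le\eps\|y\|_\infty^2+N\|y\|^2.
\end{equation}
Indeed, it suffices to have $\int(q-N\eta)_+\,dx\le\eps$, which holds for large $N$ by dominated convergence.

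\subsection{The energy identity}

In the estimates below we use the notation
\begin{equation}\label{eq:yf}
 y\in\dom L_{\max},\qquad f=(L_{\max}-\la)y,\qquad \tau=\Im\la,
\end{equation}
so that $y'=(i\la B-Q)y+iBf$. Let $\Theta$ be a Hermitian matrix function of bounded variation such that $\Theta B$ is Hermitian a.e. Since $y$ is absolutely continuous, the product rule gives the following identity of measures on $(0,\ell)$:
\begin{equation}\label{eq:energy}
 d\ip{\Theta y,y}+2\tau\ip{\Theta By,y}\,dx
 =\ip{d\Theta\,y,y}-2\bigl(\Re\ip{\Theta Qy,y}+\Im\ip{\Theta Bf,y}\bigr)\,dx.
\end{equation}

\section{Fundamental matrix solution}\label{sec:fund}

\subsection{Uniform estimates}

For uniformly positive $H$ of bounded variation, boundedness of $\Phi$ for real $\la$ is known from the work of Trostorff and Waurick \cite{TW}. We need the following version, in which only $S$ has bounded variation.

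\begin{lemma}\label{lem:gronwall}
In the notation \eqref{eq:yf}, for all $\la\in\bC$ and $x\in[0,\ell]$,
\begin{align}
 |\Phi(x,\la)|+|\Phi(x,\la)^{-1}|&\le ce^{c|\tau|},\label{eq:Phi}\\
 \|y\|_\infty^2&\le c_1\bigl((1+|\tau|)\|y\|^2+\|f\|\,\|y\|\bigr).\label{eq:sup}
\end{align}
The constants depend on $Q$ only through an upper bound for $\|Q\|_{L^1}$.
\end{lemma}

\begin{proof}
Fix $x_0$ and let $I_x$ be the open interval with endpoints $x_0$ and $x$. Integrate \eqref{eq:energy} with $\Theta=G$ over $I_x$. By Lemma~\ref{lem:sign},
\[
 |y(x)|^2\le a+\int_{I_x}|y|^2\,d\nu,
\]
where
\[
 a=c\bigl(|y(x_0)|^2+|\tau|\|y\|^2+\|f\|\,\|y\|\bigr),\qquad d\nu=c\,(|dG|+|Q|\,dx).
\]
We have $\nu^{\otimes m}\{t_1<\dots<t_m\}\le\nu((0,\ell))^m/m!$, even if $\nu$ has atoms. Iterating the inequality therefore gives $|y(x)|^2\le a\exp\nu((0,\ell))$. Taking for $x_0$ a minimum point of $|y|$, we obtain \eqref{eq:sup}.

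If $f=0$, we may instead take $a=c|y(x_0)|^2$ and add $c|\tau||H|\,dx$ to $d\nu$. Then $|y(x)|\le ce^{c|\tau|}|y(x_0)|$ for all $x$ and $x_0$, which is \eqref{eq:Phi}.
\end{proof}

\subsection{Bessel inequality}

Let $\cN_\la:=\ker(L_{\max}-\la)=\{\Phi(\cdot,\la)u:u\in\bC^n\}$. For $f\in\fH$ define an entire vector function by
\begin{equation}\label{eq:F}
 (F_Qf)(\la):=\int_0^\ell\Phi_Q(x,\bar\la)^*H(x)f(x)\,dx.
\end{equation}
Thus $\ip{(F_Qf)(\la),u}=(f,\Phi_Q(\cdot,\bar\la)u)$ for $u\in\bC^n$.

\begin{proposition}\label{prop:bessel}
For every $h>0$ there is a constant $c_h$ such that
\[
 \iint_{\Pi_h}|(F_Qf)(s+i\tau)|^2\,ds\,d\tau\le c_h\|f\|^2,\qquad f\in\fH.
\]
\end{proposition}

\begin{proof}
Let $y\in\cN_\la$ and $z\in\cN_\mu$. Since $JB=B^*J=H$,
\[
 \ip{Jy,z}'=i(\la-\bar\mu)\ip{Hy,z}-\ip{(JQ+Q^*J)y,z}.
\]
Consider the finite matrix measure $J\delta_\ell-J\delta_0+(JQ+Q^*J)\,dx$ on $[0,\ell]$. Write it as $\Sigma(x)\,d\varkappa(x)$, where $\varkappa$ is a finite positive measure and $|\Sigma(x)|\le1$. Then
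\begin{equation}\label{eq:lagrange}
 i(\la-\bar\mu)(y,z)=\int_{[0,\ell]}\ip{\Sigma(x)y(x),z(x)}\,d\varkappa(x).
\end{equation}

Fix $\tau$ with $0<|\tau|\le h$. Let $u:\bR\to\bC^n$ be continuous with compact support, and put $y_s:=\Phi(\cdot,s+i\tau)u(s)$. By \eqref{eq:lagrange},
\[
 \Bigl\|\int_\bR y_s\,ds\Bigr\|^2
 =\int_{[0,\ell]}\iint_{\bR^2}\frac{\ip{\Sigma(x)y_s(x),y_t(x)}}{i(s-t+2i\tau)}\,ds\,dt\,d\varkappa(x).
\]
The Fourier transform of $(s+2i\tau)^{-1}$ is bounded by $2\pi$, so convolution with this function has norm at most $2\pi$ in $L^2(\bR;\bC^n)$. Together with \eqref{eq:Phi} this yields
\[
 \Bigl\|\int_\bR y_s\,ds\Bigr\|^2\le2\pi\int_{[0,\ell]}\int_\bR|y_s(x)|^2\,ds\,d\varkappa(x)\le c\|u\|_{L^2}^2,
\]
where $c$ depends on $h$ but not on $\tau$. Hence
\[
 \Bigl|\int_\bR\ip{(F_Qf)(s-i\tau),u(s)}\,ds\Bigr|=\Bigl|\Bigl(f,\int_\bR y_s\,ds\Bigr)\Bigr|\le c\|f\|\,\|u\|_{L^2}.
\]
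By duality, $\int_\bR|(F_Qf)(s-i\tau)|^2ds\le c\|f\|^2$. It remains to integrate in $\tau$.
\end{proof}

In \cite{LM21} the Bessel property comes from a triangular representation of solutions. The next example shows that this representation can fail without \eqref{eq:separ}.

\begin{example}\label{ex:cross}
Let $n=\ell=2$, $B=\diag(1,2)$ on $[0,1)$ and $B=\diag(2,1)$ on $[1,2]$. Let $Q_{12}=1$ and let the other entries of $Q$ vanish. The solution with $y(0)=\col(a_1,a_2)$ satisfies
\[
 y_1(2,\la)=a_1e^{3i\la}-2a_2\int_3^4e^{i\la u}\,du.
\]
For $a_2\ne0$ this function has exponential type $4$. All solutions for $Q=0$ with fixed initial data are $O(e^{3|\la|})$ uniformly on $[0,2]$. So $y$ cannot be obtained from them by a transformation operator with a summable kernel.
\end{example}

\subsection{Reduction of the potential}

Formula \eqref{eq:Qcirc} can be written as $Q^\circ=\lim_{T\to\infty}T^{-1}\int_0^Te^{-itB}Qe^{itB}\,dt$. Since $GB$ is Hermitian, $e^{itB(x)}$ preserves the norm $|\cdot|_x$. Hence $Q^\circ$ is measurable and $|Q^\circ|\le c|Q|$. Put
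\[
 Q_s:=Q^\circ+s(Q-Q^\circ),\qquad 0\le s\le1.
\]

\begin{proposition}\label{prop:average}
Let $h>0$. Then $\Phi_{Q_s}(x,\la)-\Phi_{Q^\circ}(x,\la)\to0$ as $\la\to\infty$ in $\Pi_h$, uniformly in $x\in[0,\ell]$ and $s\in[0,1]$.
\end{proposition}

\begin{proof}
We first show that $Q-Q^\circ$ lies in the $L^1$-closure of the space of commutators $[B,X]$ with $X\in C^1([0,\ell];\bC^{n\times n})$. Let $Y\in L^\infty$ satisfy $\int\tr(Y[B,X])\,dx=0$ for all such $X$. Since $\tr(Y[B,X])=\tr([Y,B]X)$, we get $[Y,B]=0$ a.e. Then $Y(x)$ commutes with every $E_\beta(x)$, and so $\tr(YQ^\circ)=\tr(YQ)$ a.e. The claim follows from the Hahn--Banach theorem.

Let $\Psi:=\Phi_{Q^\circ}^{-1}$. For $X\in C^1$, differentiation gives
\begin{align*}
 (\Psi\Phi_{Q_s})'&=-s\Psi(Q-Q^\circ)\Phi_{Q_s},\\
 (\Psi X\Phi_{Q_s})'&=\Psi\bigl(-i\la[B,X]+X'+Q^\circ X-XQ_s\bigr)\Phi_{Q_s}.
\end{align*}
By the second identity and \eqref{eq:Phi}, $\bigl|\int_0^x\Psi[B,X]\Phi_{Q_s}\,dt\bigr|\le c_X/|\la|$ in $\Pi_h$. The first identity now gives
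\[
 |\Psi(x,\la)\Phi_{Q_s}(x,\la)-I|\le c\,\bigl\|Q-Q^\circ-[B,X]\bigr\|_{L^1}+c_X/|\la|,
\]
where $c$ does not depend on $X$. The first term can be made arbitrarily small, and $\Phi_{Q^\circ}$ is bounded in $\Pi_h$.
\end{proof}

\section{Regular boundary conditions}\label{sec:regular}

\subsection{General properties of BVP}

Put $Q_*:=-J^{-1}Q^*J$ and $R(\la):=(L-\la)^{-1}$. The next lemma is standard.

\begin{lemma}\label{lem:resolvent}
The spectrum of $L$ is the zero set of $\Delta_Q$. If $\Delta_Q\not\equiv0$, then the algebraic multiplicity of an eigenvalue equals its order as a zero of $\Delta_Q$, and
\begin{equation}\label{eq:resolvent}
 R(\la)f=V(\la)f-\Phi(\cdot,\la)M(\la)(F_{Q_*}f)(\la),\qquad M(\la):=iA(\la)^{-1}D\Phi(\ell,\la)J^{-1}.
\end{equation}
Here $V$ is an entire operator function that is bounded in every strip $\Pi_h$.
\end{lemma}

\begin{proof}
Since $U(\Phi(\cdot,\la)u)=A(\la)u$, the zeros of $\Delta_Q$ are eigenvalues. Put
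\[
 (V(\la)f)(x):=i\Phi(x,\la)\int_0^x\Phi(t,\la)^{-1}B(t)f(t)\,dt.
\]
The general solution of $(L_{\max}-\la)y=f$ is $V(\la)f+\Phi(\cdot,\la)u$. Differentiation in $x$ shows that $\Phi_{Q_*}(x,\bar\la)^*J\Phi(x,\la)=J$. Hence $\int_0^\ell\Phi^{-1}Bf\,dt=J^{-1}(F_{Q_*}f)(\la)$. If $\Delta_Q(\la)\neq0$, solving $U(y)=0$ for $u$ gives \eqref{eq:resolvent}.

Now fix $\mu$ and work modulo $(\la-\mu)^k$. The relations $(L_{\max}-\mu)y_j=y_{j-1}$ for $0\le j<k$, with $y_{-1}=0$, hold exactly when $\sum_jy_j(\la-\mu)^j\equiv\Phi(\cdot,\la)u(\la)$ for a vector polynomial $u$. This follows from uniqueness for the Cauchy problem. Hence $\ker(L-\mu)^k$ is isomorphic to the space of classes $u$ with $A(\la)u(\la)\equiv0$. By the local Smith form of $A$, for large $k$ its dimension is the order of $\det A$ at $\mu$.
\end{proof}

\subsection{The key estimate}

We equip $\bC^n\oplus\bC^n$ with the norm $|(u,v)|^2=|u|_0^2+|v|_\ell^2$. By \eqref{eq:forms}, this space is the orthogonal sum of $\cV_+$ and $\cV_-$. Let $\Gamma y:=(y(0),y(\ell))$, and let $\Gamma_\pm y$ be the components of $\Gamma y$ in $\cV_\pm$. The next estimate involves no boundary conditions. It is used in both directions of Theorem~\ref{th:main}.

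\begin{proposition}\label{prop:key}
For every $\theta\in(0,1)$ there is $h_\theta\ge1$ such that, in the notation \eqref{eq:yf},
\begin{equation}\label{eq:key}
 |\Gamma_\mp y|^2+\theta|\tau|\,\|y\|^2\le\theta|\Gamma_\pm y|^2+5\|f\|\,\|y\|\qquad\text{whenever }\ \pm\tau\ge h_\theta.
\end{equation}
The number $h_\theta$ depends on $Q$ only through a summable majorant of $|Q|$.
\end{proposition}

\begin{proof}
Put $\eps:=\theta/(4c_1)$, with $c_1$ from \eqref{eq:sup}. Choose $\delta\in(0,\ell/2)$ so that the $|dG|$-measure of $(0,\delta)\cup(\ell-\delta,\ell)$ is at most $\eps$. Let $\chi$ be the continuous function that vanishes on $[\delta,\ell-\delta]$, is linear on the two remaining intervals, and satisfies $\chi(\ell)=-\chi(0)=1-\theta$. We integrate \eqref{eq:energy} over $(0,\ell)$ with
\[
 \Theta:=\pm J+\chi G.
\]

For the left-hand side, \eqref{eq:forms} and \eqref{eq:HS} give
\[
 \ip{\Theta y,y}\big|_0^\ell=(2-\theta)|\Gamma_\mp y|^2-\theta|\Gamma_\pm y|^2,\qquad
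 \tau\Theta B=|\tau|(H\pm\chi HS)\ge\theta|\tau|H.
\]
On the right-hand side, $d\Theta=\chi\,dG+\chi'G\,dx$. The term with $\chi\,dG$ is at most $\eps\|y\|_\infty^2$. By \eqref{eq:absorb}, the terms with $\chi'G$ and $\Theta Q$ together are at most $\eps\|y\|_\infty^2+N\|y\|^2$, where $N$ does not depend on $y$ or $\la$. By \eqref{eq:HS}, the term with $f$ is at most $4\|f\|\,\|y\|$. Using \eqref{eq:sup} we obtain
\[
 (2-\theta)|\Gamma_\mp y|^2-\theta|\Gamma_\pm y|^2+2\theta|\tau|\,\|y\|^2
 \le\Bigl(\frac\theta2(1+|\tau|)+N\Bigr)\|y\|^2+5\|f\|\,\|y\|.
\]
This implies \eqref{eq:key} with $h_\theta=1+2N/\theta$.
\end{proof}

\subsection{The resolvent and the characteristic determinant}

Let $\Lambda$ be the sequence of zeros of $\Delta_Q$, counted with multiplicity. Parts (ii) and (iii) below are the familiar properties of sine-type functions \cite{Lev}.

\begin{proposition}\label{prop:regular}
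Let the boundary conditions be regular.

\textbf{(i)} There is $h>0$, depending on $Q$ only through a summable majorant of $|Q|$, such that
\begin{equation}\label{eq:outside}
 |A(\la)^{-1}|\le c,\qquad \|R(\la)\|\le c/|\Im\la|,\qquad |\Im\la|\ge h.
\end{equation}

\textbf{(ii)} There is an integer $d\geq 1$ such that each strip $|\Re\la-t|\le1$, $t\in\bR$, contains at most $d$ terms of $\Lambda$.

\textbf{(iii)} For every $\eps>0$, the functions $A^{-1}$, $M$ and $R$ are bounded on $\{\la\in\Pi_{h+1}:\dist(\la,\Lambda)\ge\eps\}$, and $|\Delta_Q|$ has a positive lower bound there.
\end{proposition}

\begin{proof}
\textbf{(i)} By \eqref{eq:regular} there is $a\ge1$ with $|\Gamma_\pm y|^2\le a\bigl(|\Gamma_\mp y|^2+|U(y)|^2\bigr)$. Take $\theta=1/(2a)$ and $h=h_\theta$. Then \eqref{eq:key} gives
\[
 \tfrac12|\Gamma_\mp y|^2+\theta|\tau|\,\|y\|^2\le\tfrac12|U(y)|^2+5\|f\|\,\|y\|,\qquad \pm\tau\ge h.
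\]
For $y=\Phi(\cdot,\la)u$ we get $|u|\le c|\Gamma y|\le c|A(\la)u|$. For $y\in\dom L$ we get $\theta|\tau|\,\|y\|\le5\|f\|$.

\textbf{(ii), (iii)} By \eqref{eq:Phi}, every sequence of translates $\Delta_Q(\cdot+t_j)$, $t_j\in\bR$, has a subsequence converging locally uniformly in $\bC$. By (i), the limit does not vanish at $ih$. Hurwitz's theorem now shows that the number of zeros of $\Delta_Q(\cdot+t_j)$ in $\{\la\in\Pi_h:|\Re\la|\le1\}$ cannot tend to infinity. This proves (ii).

Next let $\mu_j\in\Pi_{h+1}$ and $\Delta_Q(\mu_j)\to0$. Take $t_j=\Re\mu_j$. Along a subsequence, $i\Im\mu_j$ converges to a zero of the limit function, and Hurwitz's theorem gives $\dist(\mu_j,\Lambda)\to0$. This proves the lower bound in (iii). The other bounds follow from Cramer's rule, \eqref{eq:Phi} and \eqref{eq:resolvent}.
\end{proof}

Let $0<\eps<1/(2d)$. We call the connected components of $\{\la:\dist(\la,\Lambda)<\eps\}$ the \emph{$\eps$-clusters} of $\Lambda$. A cluster contains at most $d$ terms of $\Lambda$. Otherwise it would contain $d+1$ terms within distance $2d\eps<1$ of one of them, contrary to (ii). So a cluster has diameter at most $2d\eps$. Its boundary consists of circular arcs of total length at most $2\pi d\eps$ and lies in the set described in (iii).

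\section{Asymptotic behavior of eigenvalues}\label{sec:asymp}

Let $\Lambda^\circ$ be the sequence of zeros of $\Delta_{Q^\circ}$. For regular conditions both $\Lambda$ and $\Lambda^\circ$ are infinite. This follows from Proposition~\ref{prop:complete} below, whose proof does not use this section.

\begin{proof}[Proof of Theorem~\ref{th:strict}(i)]
Since $|Q_s|\le c|Q|$, the zeros of all the functions $\Delta_{Q_s}$, $0\le s\le1$, lie in one strip $\Pi_h$. By Propositions~\ref{prop:average} and~\ref{prop:regular}(iii), for each small $\eps$ there is $r(\eps)$ such that
\[
 |\Delta_{Q_s}(\la)-\Delta_{Q^\circ}(\la)|<|\Delta_{Q^\circ}(\la)|
 \quad\text{if}\quad \la\in\Pi_{h+1},\ \ |\la|\ge r(\eps),\ \ \dist(\la,\Lambda^\circ)\ge\eps.
\]
Call an $\eps$-cluster of $\Lambda^\circ$ \emph{remote} if it lies in $\{|\la|>r(\eps)\}$. By Rouch\'e's theorem, the number of zeros of $\Delta_{Q_s}$ in a remote cluster does not depend on $s$.

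Fix a small $\eps_0$. The zeros of $\Delta_{Q_s}$ outside the remote $\eps_0$-clusters stay in the disc $|\la|\le r(\eps_0)+1$ and never meet the boundaries of these clusters. By Hurwitz's theorem their number does not depend on $s$. Match these zeros for $s=0$ and $s=1$ in any way.

For each remote $\eps_0$-cluster $\Omega$ choose $\eps(\Omega)\le\eps_0$ with $\Omega\subset\{|\la|>r(\eps(\Omega))\}$, in such a way that $\eps(\Omega)\to0$ as $\Omega$ tends to infinity. Match the zeros of $\Delta_Q$ and $\Delta_{Q^\circ}$ within each $\eps(\Omega)$-cluster contained in $\Omega$. This exhausts the zeros of both functions in $\Omega$, and matched zeros differ by $O(\eps(\Omega))$.
\end{proof}

\section{Completeness and Riesz basis property}\label{sec:riesz}

In this section the boundary conditions are regular, and $h$, $d$ are taken from Proposition~\ref{prop:regular}.

\subsection{Completeness}

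\begin{proposition}\label{prop:complete}
The root vectors of $L$ are complete in $\fH$.
\end{proposition}

\begin{proof}
Let $g$ be orthogonal to all root vectors, and let $f\in\fH$. The principal parts of $R(\la)f$ take values in root subspaces, so the function $(R(\la)f,g)$ is entire. By Proposition~\ref{prop:regular} it is bounded outside the $\eps$-clusters, and by the maximum principle it is bounded everywhere. It tends to zero as $\Im\la\to\infty$, so it vanishes identically.

The vectors $y_\tau:=-i\tau R(i\tau)f$, $\tau>h$, are therefore orthogonal to $g$. They are bounded by \eqref{eq:outside}, and
\[
 R(ih)y_\tau=\frac{\tau}{\tau-h}\bigl(R(ih)f-R(i\tau)f\bigr)\to R(ih)f\qquad\text{as }\tau\to\infty.
\]
Since $R(ih)$ is injective, $y_\tau\to f$ weakly. Hence $(f,g)=0$ for every $f$.
\end{proof}

\subsection{Riesz basis property with parentheses}

The next theorem gives the implications (a)$\Rightarrow$(c) and (a)$\Rightarrow$(d). Its proof follows the standard route of estimating $\sum_k|(\cP_kf,g)|$; see, for instance, \cite{Sh16}.

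\begin{theorem}\label{th:paren}
Let $0<\eps<1/(2d)$, let $\Omega_k$ be the $\eps$-clusters of $\Lambda$, and let $\cP_k$ be the corresponding Riesz projections. Then $\rank\cP_k\le d$, and the root vectors of $L$ form a Riesz basis with parentheses with the blocks $\ran\cP_k$. Moreover, $iL$ generates a $C_0$-group.
\end{theorem}

\begin{proof}
\textbf{Step 1.} The bound on the ranks follows from Lemma~\ref{lem:resolvent}. The entire term in \eqref{eq:resolvent} does not contribute to $\cP_k=-\frac1{2\pi i}\oint_{\partial\Omega_k}R(\la)\,d\la$. Hence
\[
 (\cP_kf,g)=\frac1{2\pi i}\oint_{\partial\Omega_k}\bigl\langle M(\la)(F_{Q_*}f)(\la),(F_Qg)(\bar\la)\bigr\rangle\,d\la.
\]
By Proposition~\ref{prop:regular}(iii), $|(\cP_kf,g)|\le c\,u_kv_k$, where
\[
 u_k:=\max_{\la\in\partial\Omega_k}|(F_{Q_*}f)(\la)|,\qquad v_k:=\max_{\la\in\partial\Omega_k}|(F_Qg)(\bar\la)|.
\]
By subharmonicity, $\pi u_k^2$ is at most the integral of $|F_{Q_*}f|^2$ over the $1$-neighborhood of $\Omega_k$. These neighborhoods lie in $\Pi_{h+2}$ and have bounded overlap by Proposition~\ref{prop:regular}(ii). Proposition~\ref{prop:bessel} gives $\sum u_k^2\le c\|f\|^2$, and in the same way $\sum v_k^2\le c\|g\|^2$. Therefore
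\begin{equation}\label{eq:sum}
 \sum_k|(\cP_kf,g)|\le c\|f\|\,\|g\|,\qquad f,g\in\fH.
\end{equation}

\textbf{Step 2.} By \eqref{eq:sum}, the operators $\sum_{k\le N}\pm\cP_k$ are bounded uniformly in $N$ and in the signs. Together with Proposition~\ref{prop:complete}, this gives $f_N:=\sum_{k\le N}\cP_kf\to f$ for every $f$. The square of each of these operators is $\sum_{k\le N}\cP_k$, so
\[
 c^{-1}\|f_N\|^2\le\Bigl\|\sum_{k\le N}\pm\cP_kf\Bigr\|^2\le c\|f_N\|^2.
\]
Averaging over the signs and letting $N\to\infty$, we get $\sum_k\|\cP_kf\|^2\asymp\|f\|^2$.

\textbf{Step 3.} Let $t_k$ be the real part of a point of $\Omega_k$. The operators
\[
 (L-t_k)\cP_k=-\frac1{2\pi i}\oint_{\partial\Omega_k}(\la-t_k)R(\la)\,d\la
\]
are uniformly bounded. By Step~2, $T:=\sum_k(L-t_k)\cP_k$ is a bounded operator. The operator $L_1:=\sum_kt_k\cP_k$, on its natural domain, is self-adjoint for the equivalent inner product $\sum_k(\cP_kf,\cP_kg)$. Since $L$ is closed, $L_1+T\subset L$. Both operators have $i\tau$ in their resolvent sets for large $\tau$, so $L=L_1+T$. Thus $iL$ is a bounded perturbation of a group generator.
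\end{proof}

\begin{remark}\label{rem:blocks}
In the situation of \eqref{eq:exp.poly} and for small $\eps$, all but finitely many blocks have dimension at most $2^n-1$, the bound that appears in \cite{LM21}. Otherwise some limit of translates $\Delta_Q(\cdot+t_j)$ with $|t_j|\to\infty$ would have a zero of order at least $2^n$. By Proposition~\ref{prop:average}, this limit is a non-trivial linear combination of at most $2^n$ exponentials. The Vandermonde determinant excludes such a zero.
\end{remark}

\subsection{Riesz basis property}

\begin{proof}[Proof of Theorem~\ref{th:strict}(ii), (iii)]
\textbf{(ii)} By part (i), $\Lambda$ is asymptotically separated. For small $\eps$, all but finitely many blocks in Theorem~\ref{th:paren} are then one-dimensional, and the assertion follows.

\textbf{(iii)} Let $\cP_{(m)}$ be the Riesz projection of the simple eigenvalue $\la_m$, $|m|>m_0$. If the system is a Riesz basis, these projections are uniformly bounded. Conversely, suppose they are uniformly bounded. All but finitely many blocks are spanned by at most $d$ unit eigenvectors $f_m$ with $|m|>m_0$. For $f=\sum a_mf_m$ in such a block, $|a_m|=\|\cP_{(m)}f\|\le c\|f\|$. Hence $\|f\|^2\asymp\sum|a_m|^2$ uniformly over the blocks, and Theorem~\ref{th:paren} gives the Riesz basis property.

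It remains to estimate $\|\cP_{(m)}\|$. By \eqref{eq:resolvent},
\[
 \cP_{(m)}f=i\Phi(\cdot,\la_m)\frac{A^a(\la_m)D\Phi(\ell,\la_m)J^{-1}}{\Delta_Q'(\la_m)}(F_{Q_*}f)(\la_m).
\]
By \eqref{eq:Phi}, the maps $u\mapsto\Phi(\cdot,\la_m)u$ and $u\mapsto\Phi_{Q_*}(\cdot,\bar\la_m)u$ from $\bC^n$ to $\fH$ are bounded above and below uniformly in $m$. The adjoint of the second one is $f\mapsto(F_{Q_*}f)(\la_m)$. Therefore
\[
 \|\cP_{(m)}\|\asymp|A^a(\la_m)D|\,/\,|\Delta_Q'(\la_m)|.
\]
At $\la=\la_m$ we have $A^aA=0$, that is, $A^aC=-A^aD\Phi(\ell,\la_m)$. Since $(C\ D)$ has a right inverse, it follows that $|A^aD|\asymp|A^a(C\ D)|\asymp|A^a|$.
\end{proof}

\begin{remark}\label{rem:sign}
Let $B$ be real, diagonal, summable and invertible a.e. Suppose that an entry $\beta=\beta_k$ takes both signs on sets of positive measure. Then the root vectors of $L_U(0)$ are incomplete in $\bigoplus_jL^2_{|\beta_j|}$ for all boundary conditions.

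To see this, put $r(x)=\int_0^x\beta\,dt$ and assume, say, that $b:=r(\ell)\ge0$. Let $N(u)$ be the number of solutions of $r(x)=u$. Put $\psi=1/N$ on $[0,b]$ and $\psi=0$ elsewhere. The bounded function $g=\sign\beta-\psi\circ r$ is non-zero where $\beta<0$. By the area formula, for every continuous $F$,
\[
 \int_0^\ell F(r)\,g\,|\beta|\,dx=\int_0^bF\,du-\int_\bR F\psi N\,du=0.
\]
The $k$-th component of every root vector has the form $F\circ r$, which proves the claim.
\end{remark}

\section{Necessity of regularity}\label{sec:necess}

In this section the boundary conditions are not regular. We assume that
\[
 \cK:=\cV_+\cap\ker(C\ D)\ne\{0\}.
\]
The other case is obtained by interchanging the indices $+$ and $-$ and replacing $i\tau$ by $-i\tau$. For $y\in\dom L$, let $\Gamma_\cK y$ be the orthogonal projection of $\Gamma y$ onto $\cK$. We use the graph norms
\[
 \|y\|_\tau:=\tau^{1/2}\|y\|+\tau^{-1/2}\|(L-i\tau)y\|,\qquad \tau\ge1.
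\]

The following lemma says that for large $\tau$ the approximate kernel of $L-i\tau$ is parametrized by $\cK$.

\begin{lemma}\label{lem:quasi}
There are constants $c$ and $\tau_0$ such that the following holds for $\tau\ge\tau_0$.

\textbf{(i)} $|\Gamma_\cK y|\le c\|y\|_\tau$ for all $y\in\dom L$.

\textbf{(ii)} If $y\in\dom L$ and $\Gamma_\cK y=0$, then $\|y\|_\tau\le c\tau^{-1/2}\|(L-i\tau)y\|$.

\textbf{(iii)} There are linear maps $Y_\tau:\cK\to\dom L$, continuous in $\tau$ as maps into $\fH$, such that
\[
 \Gamma_\cK Y_\tau=I_\cK,\qquad \|Y_\tau\xi\|_\tau\le c|\xi|,\qquad
 \omega(\tau):=\tau^{-1/2}\|(L-i\tau)Y_\tau\|\to0\quad\text{as }\tau\to\infty.
\]
\end{lemma}

\begin{proof}
\textbf{(i)} This follows from \eqref{eq:sup}.

\textbf{(ii)} The projection onto $\cV_-$ is injective on $\ker(C\ D)\ominus\cK$. Hence there is $a\ge1$ such that $|\Gamma_+y|^2\le a|\Gamma_-y|^2$ for all $y$ in question. With $\theta=1/(2a)$, estimate \eqref{eq:key} gives $\theta\tau\|y\|\le5\|(L-i\tau)y\|$ for $\tau\ge h_\theta$.

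\textbf{(iii)} Let $\theta\le1/2$ and $\tau\ge h_\theta$. For $y\in\cN_{i\tau}$ and $z\in\cN_{-i\tau}$, estimate \eqref{eq:key} gives
\[
 |\Gamma_-y|^2\le\theta|\Gamma_+y|^2,\quad \tau\|y\|^2\le|\Gamma_+y|^2,\qquad
 |\Gamma_+z|^2\le\theta|\Gamma_-z|^2,\quad \tau\|z\|^2\le|\Gamma_-z|^2.
\]
Suppose that $\xi:=\Gamma(y+z)$ lies in $\cV_+$. Then $|\Gamma_-z|=|\Gamma_-y|\le\theta^{1/2}|\Gamma_+y|$, and so $|\Gamma_+z|\le\theta|\Gamma_+y|$. It follows that $|\Gamma_+y|\le2|\xi|$, whence
\begin{equation}\label{eq:yz}
 \tau^{1/2}\|y\|\le2|\xi|,\qquad \tau^{1/2}\|z\|\le2\theta^{1/2}|\xi|.
\end{equation}
Taking $\xi=0$ shows that the map $(y,z)\mapsto\Gamma(y+z)$ from $\cN_{i\tau}\times\cN_{-i\tau}$ to $\bC^{2n}$ is injective. Both spaces have dimension $2n$, so it is bijective.

For $\xi\in\cK$ put $Y_\tau\xi:=y+z$, where $\Gamma(y+z)=\xi$. Then $Y_\tau\xi\in\dom L$ and $\Gamma_\cK Y_\tau\xi=\xi$. The vectors $y(0)$, $z(0)$ solve a non-singular linear system whose coefficients are continuous in $\tau$, so $Y_\tau$ is continuous. Finally, $(L-i\tau)Y_\tau\xi=-2i\tau z$. By \eqref{eq:yz}, $\|Y_\tau\xi\|_\tau\le8|\xi|$ and $\omega(\tau)\le4\theta^{1/2}$ for $\tau\ge h_\theta$. Since $Y_\tau$ does not depend on $\theta$, we conclude that $\omega(\tau)\to0$.
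\end{proof}

\begin{theorem}\label{th:necess}
Let the boundary conditions be non-regular. Then

\textbf{(i)} $iL$ does not generate a $C_0$-group;

\textbf{(ii)} the root vectors of $L$ do not form a basis with parentheses.
\end{theorem}

\begin{proof}
\textbf{(i)} If $iL$ generated a group, we would have $\|R(\pm i\tau)\|\le c/\tau$ for large $\tau$. Lemma~\ref{lem:quasi} would then give $|\xi|\le c\|Y_\tau\xi\|_\tau\le c\,\omega(\tau)|\xi|$ for $\xi\in\cK$. This is impossible, since $\omega(\tau)\to0$.

\textbf{(ii)} Suppose that the projections $\cE_N:=\sum_{k\le N}\cP_k$ from Definition~\ref{def:basis} converge strongly to $I$. They have finite rank, map $\fH$ into $\dom L$, commute with $L$, and are uniformly bounded by the Banach--Steinhaus theorem. Hence
\begin{equation}\label{eq:EN}
 \|\cE_Ny\|_\tau\le c\|y\|_\tau,\qquad y\in\dom L.
\end{equation}
Here and in the rest of the proof $c$ depends on neither $N$ nor $\tau$. Consider the operators
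\[
 p_N(\tau):=\Gamma_\cK\,\cE_NY_\tau:\ \cK\to\cK,\qquad \tau\ge\tau_0.
\]
By \eqref{eq:EN} and Lemma~\ref{lem:quasi}, $|p_N(\tau)|\le c$.

\textbf{Step 1.} We show that $p_N(\tau)$ is almost idempotent. Put $Z:=Y_\tau p_N(\tau)-\cE_NY_\tau$. Then $\Gamma_\cK Z=0$ and
\[
 (L-i\tau)Z=(L-i\tau)Y_\tau\,p_N(\tau)-\cE_N(L-i\tau)Y_\tau.
\]
Lemma~\ref{lem:quasi}(ii) gives $\|Z\xi\|_\tau\le c\,\omega(\tau)|\xi|$. Since $\cE_N^2=\cE_N$, we have $\Gamma_\cK\cE_NZ=p_N(\tau)^2-p_N(\tau)$. By \eqref{eq:EN} and Lemma~\ref{lem:quasi}(i),
\[
 |p_N(\tau)^2-p_N(\tau)|\le c\,\omega(\tau).
\]
Choose $\tau_1\ge\tau_0$, independent of $N$, so that the right-hand side is less than $1/4$ for $\tau\ge\tau_1$. On the line $\Re\zeta=1/2$ we have $|\zeta^2-\zeta|\ge1/4$. So $p_N(\tau)$ has no eigenvalues on this line for any $N$ and any $\tau\ge\tau_1$.

\textbf{Step 2.} Fix $N$. The operator $\Gamma_\cK\cE_N$ is bounded on $\fH$, because $\cE_N$ has finite rank. Also $\|Y_\tau\|\le c\tau^{-1/2}$. Thus $p_N(\tau)$ is continuous in $\tau$ and tends to zero as $\tau\to\infty$. Its eigenvalues cannot cross the line $\Re\zeta=1/2$, so
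\begin{equation}\label{eq:half}
 \sigma\bigl(p_N(\tau_1)\bigr)\subset\{\Re\zeta<1/2\}\qquad\text{for every }N.
\end{equation}

\textbf{Step 3.} Now fix $\tau=\tau_1$ and let $N\to\infty$. Since $\cE_N\to I$ strongly and $\cE_N$ commutes with $L$, we have $\|\cE_Ny-y\|_{\tau_1}\to0$ for $y\in\dom L$. By Lemma~\ref{lem:quasi}(i), $p_N(\tau_1)\to\Gamma_\cK Y_{\tau_1}=I_\cK$. As $\cK\ne\{0\}$, this contradicts \eqref{eq:half}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Theorem~\ref{th:paren} gives (a)$\Rightarrow$(c) and (a)$\Rightarrow$(d). The implication (c)$\Rightarrow$(b) is trivial. Theorem~\ref{th:necess} gives (b)$\Rightarrow$(a) and (d)$\Rightarrow$(a).
\end{proof}

\section{Application to the Timoshenko beam model}\label{sec:tim}

We take the model of \cite[Section~10]{LM21}. The bending angle $\varphi$ and the displacement $w$ satisfy
\[
 I_\rho\varphi_{tt}=K(w_x-\varphi)+(EI\varphi_x)_x-p_1\varphi_t,\qquad
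 \rho w_{tt}=\bigl(K(w_x-\varphi)\bigr)_x-p_2w_t
\]
on $[0,\ell]$. At $x=0$ we require $\varphi=w=0$, and at $x=\ell$
\[
 EI\varphi_x+\alpha_1\varphi_t+\gamma_1w_t=0,\qquad K(w_x-\varphi)+\alpha_2w_t+\gamma_2\varphi_t=0,
\]
where $\alpha_k,\gamma_k\in\bC$. The inverse wave speeds and the impedances are
\[
 \beta_1=\sqrt{I_\rho/EI},\quad \beta_2=\sqrt{\rho/K},\qquad h_1=\sqrt{EI\cdot I_\rho},\quad h_2=\sqrt{K\rho}.
\]
We assume that
\begin{equation}\label{eq:tim.cond}
 \begin{gathered}
 \rho,\ I_\rho,\ 1/K,\ 1/EI\ \text{ are summable and positive a.e.},\qquad p_1,p_2\in L^1[0,\ell],\\
 h_1,h_2\ \text{ have bounded variation and are bounded away from zero}.
 \end{gathered}
\end{equation}
The values $h_k(\ell)$ are understood as left limits.

As in \cite{LM21}, we pass to $y=\col(EI\varphi_x,\varphi_t,K(w_x-\varphi),w_t)$. The energy space becomes $\fH$, and the model becomes $y_t=iL_{\rm Tim}y$. Here $L_{\rm Tim}=L_U(Q)$, with
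\[
 H=\diag\Bigl(\frac1{EI},I_\rho,\frac1K,\rho\Bigr),\quad
 J=\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
 Qy=\col(y_3-p_1y_2,\,0,\,-p_2y_4,\,-y_2),
\]
and with the boundary conditions
\begin{equation}\label{eq:tim.bc}
 y_2(0)=y_4(0)=0,\qquad (y_1+\alpha_1y_2+\gamma_1y_4)(\ell)=(y_3+\alpha_2y_4+\gamma_2y_2)(\ell)=0.
\end{equation}

\begin{theorem}\label{th:tim}
Assume \eqref{eq:tim.cond}.

\textbf{(i)} The root vectors of $L_{\rm Tim}$ form a basis with parentheses in the energy space if and only if
\begin{equation}\label{eq:tim.reg}
 (\alpha_1+h_1(\ell))(\alpha_2+h_2(\ell))\ne\gamma_1\gamma_2\quad\text{and}\quad
 (\alpha_1-h_1(\ell))(\alpha_2-h_2(\ell))\ne\gamma_1\gamma_2.
\end{equation}
In this case they form a Riesz basis with parentheses, with blocks of bounded dimension.

\textbf{(ii)} Suppose that \eqref{eq:tim.reg} holds, that $h_1,h_2$ are absolutely continuous, and that $\beta_1\ne\beta_2$ a.e. Put $\vartheta_k(\la):=\int_0^\ell\bigl(i\la\beta_k+\frac{p_k}{2h_k}\bigr)dx$ and
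\begin{equation}\label{eq:tim.det}
 \Delta_{\rm Tim}:=\prod_{k=1}^2\bigl(h_k(\ell)\cosh\vartheta_k+\alpha_k\sinh\vartheta_k\bigr)-\gamma_1\gamma_2\sinh\vartheta_1\sinh\vartheta_2.
\end{equation}
Then the eigenvalues of $L_{\rm Tim}$, suitably numbered, differ from the zeros of $\Delta_{\rm Tim}$ by $o(1)$. If these zeros are asymptotically separated, every normalized system of root vectors is a Riesz basis.
\end{theorem}

\begin{proof}
\textbf{(i)} We have $B=\beta_1S_1\oplus\beta_2S_2$, where
\[
 S_k=\begin{pmatrix}0&h_k\\1/h_k&0\end{pmatrix},\qquad S_k^2=I.
\]
So $S=S_1\oplus S_2$ satisfies \eqref{eq:BV}, and $\ran P_\pm$ consists of the vectors $\col(\pm h_1a,a,\pm h_2b,b)$. The conditions at $0$ force $a=b=0$. The conditions at $\ell$ become
\[
 (\alpha_1\pm h_1(\ell))a+\gamma_1b=0,\qquad \gamma_2a+(\alpha_2\pm h_2(\ell))b=0.
\]
Thus \eqref{eq:regular} is equivalent to \eqref{eq:tim.reg}, and Theorem~\ref{th:main} applies.

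\textbf{(ii)} Substitute $y=Tz$, where
\[
 T=T_1\oplus T_2,\qquad T_k=\begin{pmatrix}h_k^{1/2}&-h_k^{1/2}\\ h_k^{-1/2}&h_k^{-1/2}\end{pmatrix}.
\]
Then $T^*HT=2\diag(\beta_1,\beta_1,\beta_2,\beta_2)$. So $L_{\rm Tim}$ is similar to an operator with regular boundary conditions, the weight $\diag(\beta_1,-\beta_1,\beta_2,-\beta_2)$ and the potential $T^{-1}QT+T^{-1}T'$.

The entries of this weight are distinct a.e., so the reduced potential is the diagonal of the new potential. The matrix $T^{-1}T'$ has zero diagonal, and the diagonal of $T^{-1}QT$ is
\[
 \diag\Bigl(-\frac{p_1}{2h_1},\ \frac{p_1}{2h_1},\ -\frac{p_2}{2h_2},\ \frac{p_2}{2h_2}\Bigr).
\]
The reduced fundamental matrix at $x=\ell$ is therefore $\diag(e^{\vartheta_1},e^{-\vartheta_1},e^{\vartheta_2},e^{-\vartheta_2})$.

The conditions at $0$ mean that $z(0)=\col(a_1,-a_1,a_2,-a_2)$. For the reduced system we then have
\[
 (y_{2k-1},y_{2k})(\ell)=2a_kh_k(\ell)^{-1/2}\bigl(h_k(\ell)\cosh\vartheta_k,\ \sinh\vartheta_k\bigr),\qquad k=1,2.
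\]
Inserting this into \eqref{eq:tim.bc} shows that the reduced determinant is a non-zero constant multiple of \eqref{eq:tim.det}. Theorem~\ref{th:strict} completes the proof.
\end{proof}

\begin{remark}
\textbf{(i)} In \cite{LM21} the sufficiency of \eqref{eq:tim.reg} is proved for coefficients bounded above and below and for absolutely continuous $h_1,h_2$. Unless $\gamma_1=\gamma_2=0$, the two wave speeds must there be either identical or uniformly separated. Theorem~\ref{th:tim}(i) imposes no relation on the speeds and covers stepped beams.

\textbf{(ii)} The distributed dampings $p_1,p_2$ enter \eqref{eq:tim.det}, whereas they are absent from the corresponding formula in the December 2021 version of \cite{LM21}. The reason is that the two diagonal entries containing $p_k/(2h_k)$ are taken there with equal signs. The computation above shows that their signs are opposite.
\end{remark}

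\end{document}
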